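\documentclass[aps,prd,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bW}{\mathbf W}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbf B}
\newcommand{\bp}{\mathbf p}
\newcommand{\Mpl}{M_{\rm pl}}
\newcommand{\eV}{{\rm eV}}
\newcommand{\GeV}{{\rm GeV}}

\begin{document}

\title{Stable Non-Abelian Vector Dark Matter from Charged Misalignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we construct a ghost-free misalignment mechanism for light $SU(2)_R$ gauge bosons whose condensate is stable against its own non-abelian interactions. The condensate rotates in the space of adjoint indices and carries a conserved custodial charge. We prove that, in flat spacetime, it has the lowest energy among all classical configurations with the same charge. The proof holds at every amplitude and includes inhomogeneous fields and the backreaction on the dark Higgs. We then show that a rolling spectator field, coupled through one gauge-invariant operator, turns this state into a local attractor during low-scale inflation. After inflation, charge conservation fixes the relic density and the equation of state is known in closed form. Isocurvature perturbations and anisotropy are small without a curvaton. The observed abundance is obtained for masses from $2\times10^{-13}$~eV up to the MeV scale.
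\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

A light vector boson can be the Dark Matter (DM) if the early universe leaves it in a cold, highly occupied state. For a scalar, the misalignment mechanism does this automatically. The same idea for a vector~\cite{Nelson} fails in its minimal form, because the homogeneous field is diluted during inflation. A coupling to the Ricci scalar stops the dilution~\cite{Arias}, but it turns the longitudinal mode into a ghost~\cite{Himmetoglu,Nakayama1}. An inflaton-dependent kinetic function has no ghost, but it conflicts with the limits on isocurvature and statistical anisotropy~\cite{Nakayama2} unless a curvaton is added~\cite{Kitajima}. Its isotropic multi-vector version has recently been excluded as well~\cite{Chen}. When the mass comes from a Higgs field there is one more obstacle, since a large vector amplitude restores the symmetry~\cite{East,Cyncynates}.

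Elahi and Khatibi~\cite{EK} extended vector misalignment to an $SU(2)_R$ broken by a doublet. They considered masses $m\sim{\rm eV}$--MeV and couplings $g\lesssim10^{-10}$. Their construction uses the Ricci coupling and, as they note, inherits its ghost and its isocurvature bound. It also evolves the field with a linear equation. For $m=1$~eV and $g=10^{-12}$ the required amplitude has $gW/m\gtrsim10^8$, so the non-abelian force is in general far larger than the mass term.

The most complete non-abelian mechanism we know is that of Fujita, Murai, Nakayama and Yin~\cite{Fujita}. There, axion-$SU(2)$ inflation produces an isotropic field $W^a_i\propto\delta^a_i$ without a ghost, and the mass range quoted for the minimal setup is $10^{-13}$--$1$~eV. After inflation this field oscillates for a long time in the quartic Yang--Mills potential, where it is known to be parametrically unstable~\cite{Prokhorov}. Ref.~\cite{Fujita} sets the resonance aside, expecting little effect on the abundance, and uses an adiabatic invariant of the homogeneous mode. Ref.~\cite{Khan} finds that symmetry breaking can change this invariant at order one, and leaves the inhomogeneous gauge--Higgs dynamics open. To our knowledge, no non-abelian misalignment condensate has been shown to survive the nonlinear regime.

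In this paper, we give such a condensate and a mechanism that produces it. We let the field rotate in the $W^1$--$W^2$ plane, so that it carries the accidental global charge of the model. Our results are the following.
\begin{enumerate}
\item An exact energy bound shows that the rotating state is the classical ground state at fixed charge, for any value of $gW/m$.
\item The state continues to an exact de Sitter solution of a ghost-free, gauge-invariant action. The solution is stable when the Hubble rate is small compared with the vector mass during inflation.
\item The abundance follows from a Noether charge. It can match the observed one in the eV--MeV window of Ref.~\cite{EK} and down to $2\times10^{-13}$~eV.
\end{enumerate}
The price is one spectator scalar and a low scale of inflation.

Several ingredients are borrowed. Vector condensation at finite density goes back to Linde~\cite{Linde}. The flat-space rotating solution is due to Gusynin, Miransky and Shovkovy~\cite{GMS}, who found it within a homogeneous ansatz and computed its linear spectrum. Solitons carrying the same charge were studied in Ref.~\cite{FLS}, and custodial symmetry was used to stabilize vector DM in Ref.~\cite{Hambye}. For scalars, storing an abundance in a rotation is the idea of the Affleck--Dine and kinetic misalignment mechanisms~\cite{AD,Alonso,Co}. The use of a rolling field as a chemical potential comes from Refs.~\cite{Cohen,Bodas}, and our bound completes squares in the manner of Bogomolny~\cite{Bogomolny}. The global bound, the inflationary solution and the resulting DM scenario are, as far as we know, new.

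Section~\ref{sec:model} defines the model. In Section~\ref{sec:Pro} we present the condensate (Subsection~\ref{sec:cond}) and its production (Subsection~\ref{sec:mis}). Section~\ref{sec:Pheno} gives the parameter space and the constraints, and Section~\ref{sec:Sum} summarizes. The proofs are in the appendices.

\section{DM Model}
\label{sec:model}

We keep the bosonic dark sector of Ref.~\cite{EK}, an $SU(2)_R$ gauge field and a doublet $\phi$, and couple it minimally to gravity. We add a spectator angle $\theta$ with decay constant $f$. In signature $(-,+,+,+)$,
\begin{align}
\mathcal L={}&-\frac14W^a_{\mu\nu}W^{a\mu\nu}-|D_\mu\phi|^2-\lambda\Big(\phi^\dagger\phi-\frac{v^2}{2}\Big)^2-\frac{f^2}{2}(\partial_\mu\theta)^2
+\xi\Big(b\,\theta-\frac{2}{\Lambda^2}J_\mu J^\mu\Big),\nonumber\\
J_\mu={}&{\rm Re}\big(e^{i\theta}\phi^Ti\tau^2D_\mu\phi\big),
\label{eq:lag}
\end{align}
where $D_\mu=\partial_\mu-igW^a_\mu\tau^a/2$.

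The factor $\xi$ is a function of the inflaton sector. We assume that $\xi=1$ during inflation and that it drops to zero at the end, for example at a waterfall, in much less than a Hubble time. In matching the background we treat the drop as instantaneous. Refs.~\cite{Chen,Fujita} make similar decoupling assumptions. The inflaton generates the curvature perturbation $\zeta$ and is otherwise unspecified.

The current $J_\mu$ is gauge invariant, and the last operator adds a non-negative term to the field-space metric of $\phi$. Eq.~\eqref{eq:lag} is therefore a gauged sigma model with a positive metric and a constant gauge coupling. It has no ghost, and short waves travel at the speed of light on any background.

In the unitary gauge $\phi=(0,h/\sqrt2)^T$ we define $W^+_\mu=W^1_\mu+iW^2_\mu$ and
\beq
M=\frac{gh}{2},\qquad m=\frac{gv}{2},\qquad \beta=\frac{16\lambda}{g^2}=\frac{2m_h^2}{m^2},\qquad \delta=\frac{\xi h^2}{\Lambda^2}.
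\eeq
Here $M$ is the local vector mass and $m$ is its vacuum value. The Higgs potential is $V=\beta(M^2-m^2)^2/4g^2$. Since $J_\mu=\frac14gh^2\,{\rm Im}(e^{-i\theta}W^+_\mu)$, the mass terms are
\beq
\mathcal L\supset-\frac12M^2W^a_\mu W^{a\mu}-\frac12\delta\,M^2\big[{\rm Im}(e^{-i\theta}W^+_\mu)\big]^2 .
\label{eq:mass}
\eeq
The new operator thus aligns the phase of $W^+$ with $\theta$. We take $\beta\ge2$ and $g^2,\lambda\ll1$, and work at tree level.

For $\xi=0$ the theory has a custodial $SO(3)$ that rotates the index $a$. Rotations about the third axis form the $U(1)_D$ of Ref.~\cite{EK}. With $E^a_i=W^a_{0i}$ and $q=-gW^3_0$, Gauss's law gives two expressions for the charge density,
\beq
n=\frac{M^2q}{g^2}={\rm Im}\big(\bW^{+*}\!\cdot\bE^+\big)+\frac1g\nabla\cdot\bE^3 .
\label{eq:gauss}
\eeq
For $\xi=1$ the symmetry also shifts $\theta$, and its charge density is $n_{\rm tot}=n+f^2\dot\theta$. Only the slope $b$ changes the total charge.

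As in the misalignment analysis of Ref.~\cite{EK}, we neglect the effect of any Standard Model (SM) portal on the condensate. We return to the portal in Section~\ref{sec:Pheno}.

\section{DM Production}
\label{sec:Pro}

We first identify the ground state at fixed charge in flat spacetime. We then show how inflation prepares this state and compute the relic density.

\subsection{Charged condensate}
\label{sec:cond}

Consider the homogeneous configuration~\cite{GMS}
\beq
\bW^+=w\,e^{i\mu t}\,\hat{\mathbf z},\qquad \bW^3=0,\qquad W_0^+=0,\qquad q=\mu-M,\qquad\theta=\mu t .
\label{eq:state}
\eeq
It is linearly polarized in space, so its magnetic field vanishes. We measure the nonlinearity by $y=g^2w^2/M^2$. The field equations are then solved by
\beq
M^2=\frac{\beta\,m^2}{\beta+y-y^2},\qquad \mu=(1+y)M,\qquad n=\frac{yM^3}{g^2}.
\label{eq:param}
\eeq
As $y$ runs from $0$ to $y_\infty=(1+\sqrt{1+4\beta})/2$, the density $n$ takes every positive value once, and $gw/m$ grows without bound. The pressure, energy density and sound speed of the gauge--Higgs sector are
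\beq
P=\frac{y^2M^4}{2g^2}\Big[1-\frac{(y-1)^2}{2\beta}\Big],\qquad \rho_W=\mu n-P,\qquad
c_s^2=\frac{y\,(2\beta-1+3y)}{(1+y)(2\beta-y+4y^2)} .
\label{eq:eos}
\eeq
The condensate behaves as radiation for $y\to y_\infty$. For $y\to0$ it is cold matter with $\rho_W=mn$.

Our first result is the following. Take flat space with periodic boundary conditions, $b=0$, a constant $\xi\ge0$ and any $\mu>m$. Let $\rho$ be the full energy density. Then every smooth configuration that obeys Gauss's law satisfies
\beq
K\equiv\int d^3x\,\Big[\rho-\mu\,n_{\rm tot}+P(\mu)+\frac12f^2\mu^2\Big]\ \ge\ 0 .
\label{eq:bound}
\eeq
Equality holds only for Eq.~\eqref{eq:state}, up to a spatial rotation and constant phase shifts allowed by the symmetries. The proof is in Appendix~\ref{app:bound}. It covers arbitrary inhomogeneous fields, including those with zeros of $\phi$ or with winding. For $\xi=0$ the angle decouples, and the bound says that the mean energy density is at least $\rho_W$ evaluated at the mean charge density.

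The appendix writes $K$ as an integral of non-negative terms. These measure the magnetic fields, the $W^3$ field, the antiparticles and the excitations of the Higgs. Since $K$ is conserved, none of them can ever exceed the initial value of $K$. This is nonlinear stability, and it excludes the self-resonance that affects the isotropic condensate.

\subsection{Misalignment}
\label{sec:mis}

In an expanding universe with scale factor $a$, we write $\bW^+=a\,w\,e^{i\alpha}\hat{\mathbf z}$ and define $\psi=\theta-\alpha$ and $\omega=\dot\alpha-q$. As shown in Appendix~\ref{app:EOM}, the full non-abelian equations of motion (EOM) reduce to $n=\omega w^2=M^2q/g^2$ together with
\begin{align}
&\ddot w+3H\dot w+\big[\dot H+2H^2+M^2(1+\delta\sin^2\psi)-\omega^2\big]w=0,\label{eq:w}\\
&\ddot h+3H\dot h+V'(h)+\frac h4\big[g^2w^2(1+2\delta\sin^2\psi)-q^2\big]=0,\label{eq:h}\\
&\dot n+3Hn=\delta\,M^2w^2\sin\psi\cos\psi,\label{eq:n}\\
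&\dot n_{\rm tot}+3Hn_{\rm tot}=\xi b .\label{eq:ntot}
\end{align}
The term $2H^2$ in Eq.~\eqref{eq:w} is the one that dilutes an ordinary vector. Ref.~\cite{EK} cancels it with the Ricci coupling. Here it is balanced by the centrifugal term $-\omega^2$.

During inflation, $H=H_I$ and the slope $b$ drives $n_{\rm tot}$ to $b/3H_I$. The rolling angle drags the phase of $W^+$ and replaces the charge lost to the expansion. For every $\mu>m$ and small enough $H_I$, a suitable $b$ gives an exact solution with $\dot\alpha=\dot\theta=\mu$ and constant $w$, $h$ and $\psi$. Denoting its values by a subscript $I$, we find
\beq
\psi_I\simeq\frac{3H_I}{\delta\,M_I},\qquad n_I=\frac{y_IM_I^3}{g^2}\Big[1+O\Big(\frac{H_I^2}{M_I^2}\Big)\Big].
\label{eq:attr}
\eeq
The small parameter is $H_I/M_I$. It does not require $H_I<m$, because a large charge density pushes $M_I$ far above $m$.

Our second result is that this solution is stable for sufficiently small $H_I/M_I$, at fixed $y_I$, $\beta$, $\delta$ and $f/h_I$. Appendix~\ref{app:evol} establishes two statements.
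\begin{enumerate}
\item All homogeneous perturbations decay at least as fast as $a^{-3/2}$, including those outside the ansatz. The only exceptions are the three symmetry directions, namely the common phase and the two angles of the polarization.
\item Every mode with physical momentum $p\gg H_I$ has positive energy and a frequency much larger than $H_I$. Such modes evolve adiabatically and are not amplified.
\end{enumerate}
The attractor is local, since a solution with $w=0$ also exists. We assume that our patch starts in its basin. This replaces the usual assumption of an initial displacement, but the final amplitude is now set by the Lagrangian.

At the end of inflation $\xi$ drops to zero. The operator in Eq.~\eqref{eq:mass} vanishes at $\psi=0$, so its removal hardly disturbs the condensate. Afterwards $a^3n$ is exactly conserved, and the free field $\theta$ redshifts as $a^{-6}$. The condensate follows the ground states~\eqref{eq:param} toward $y=0$. Neutral excitations add only a fraction $O(H_I^2/M_I^2)$ to the late-time density $mn$ (Appendix~\ref{app:evol}).

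Let reheating at temperature $T_R$ be either instantaneous or preceded by matter domination. The ratio of charge to entropy is then $n/s=3T_Rn_I/4\rho_I$, where $\rho_I=3H_I^2\Mpl^2$ and $\Mpl=2.435\times10^{18}$~GeV. With $\rho_{\rm DM}/s=0.44$~eV, the relic density is
\beq
\frac{\Omega_W}{\Omega_{\rm DM}}=\frac{m\,y_IM_I^3\,T_R}{(1.76~\eV)\,g^2H_I^2\Mpl^2}
\simeq0.96\,y_I\Big(\frac{m}{\eV}\Big)\Big(\frac{M_I}{\GeV}\Big)\Big(\frac{T_R}{10^7\,\GeV}\Big)\Big(\frac{10^{-12}}{g}\Big)^2\Big(\frac{10^{-3}M_I}{H_I}\Big)^2 .
\label{eq:relic}
\eeq
This formula includes the non-abelian force and the Higgs backreaction to all orders in the amplitude. It needs no matching at the transition from radiation to matter.

A custodial rotation of $J_\mu$ moves the rotation axis to any unit vector $\ell_a$ without changing these results. The time-averaged fraction of DM in $W^a$ is then $(1-\ell_a^2)/2$, so a generic axis populates all three gauge bosons.

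\section{DM Phenomenology}
\label{sec:Pheno}

For definiteness we take $\beta=2$, $\delta=0.1$, $f=h_I$ and $1\le y_I<2$. We use $H_I=10^{-3}M_I$ as a representative small ratio, which gives $\psi_I\simeq0.03$. We have not computed the largest ratio for which the stability statements hold. A smaller choice would raise only the lower edge of the region below. For $m\le1$~MeV and $g\le10^{-10}$, the condensate gives all of the DM with $T_R\ge10$~MeV throughout
\beq
\max\Big[10^{-21}\,\frac{m}{\eV},\ 10^{-26}\sqrt{\frac{m}{\eV}}\,\Big]\ \le\ g\ \le\ 10^{-7}\Big(\frac{m}{\eV}\Big)^2 .
\label{eq:region}
\eeq
This region opens at $m\simeq2\times10^{-13}$~eV. It is sufficient, and we have not optimized it. Table~\ref{tab:bench} lists four points.

To obtain the lower edge, we set $\Omega_W=\Omega_{\rm DM}$ in Eq.~\eqref{eq:relic}. This gives $T_R=1.04\times10^{49}g^2\,\eV^3/(y_ImM_I)$, which decreases with $M_I$. It must not exceed the instantaneous reheating temperature $T_{\max}$, which increases with $M_I$ and equals 10~MeV at $M_*=4.5\times10^{-11}$~eV. We choose the smallest $M_I\ge m$ with $T_R\le T_{\max}$. This choice has $T_R\ge10$~MeV if the required $T_R$ is at least 10~MeV at $M_I=\max(m,M_*)$. The lower edge of Eq.~\eqref{eq:region} guarantees this.

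The upper edge keeps the dark sector a spectator. Its enthalpy fraction during inflation is
\beq
r\equiv\frac{\mu\,n_{\rm tot}}{\rho_I}=\Big(5+\frac4{y_I}\Big)(1+y_I)\,\frac{M_I}{m}\,\frac{0.59~\eV}{T_R}.
\eeq
If $M_I=m$, then $r\le1.1\times10^{-6}$. Otherwise reheating is instantaneous, and $y_IM_I^3=(0.44~\eV)\,g^2s/m$ with $s\le46.8\,T_R^3$. This gives $r\le29\,(g\,\eV^2/m^2)^{2/3}$. Hence $r<7\times10^{-4}$ in all of Eq.~\eqref{eq:region}.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$m$ & $g$ & $y_I$ & $M_I$ & $h_I$ [GeV] & $T_R$ [GeV] & $r$\\
\hline
$1~\mu$eV & $10^{-20}$ & $\simeq2$ & 73 eV & $1.5\times10^{13}$ & $7.2\times10^{3}$ & $1.2\times10^{-4}$\\
1 eV & $10^{-12}$ & $\simeq2$ & 0.34 GeV & $6.7\times10^{11}$ & $1.5\times10^{7}$ & $2.7\times10^{-7}$\\
1 keV & $10^{-16}$ & 1 & 1 keV & $2\times10^{10}$ & $1.0\times10^{2}$ & $1.0\times10^{-10}$\\
1 MeV & $10^{-12}$ & 1 & 1 MeV & $2\times10^{9}$ & $1.0\times10^{4}$ & $1.0\times10^{-12}$\\
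\hline
\end{tabular}
\caption{Points with $\Omega_W=\Omega_{\rm DM}$, from Eq.~\eqref{eq:relic}. The first two reheat instantaneously. The last two have $h_I=v$, and their entries do not depend on $\lambda$.}
\label{tab:bench}
\end{table}

The remaining constraints are as follows.

\begin{enumerate}
\item \emph{Structure formation.} DM that starts as radiation must become cold before $z=5.5\times10^6$~\cite{Das}, the criterion also used in Ref.~\cite{Fujita}. Our condensate passes $y=1$ when $n=m^3/g^2$. With $\rho_{\rm DM}=9.7\times10^{-12}\,\eV^4$ today, this happens at $1+z=(m^4/g^2\rho_{\rm DM})^{1/3}\ge2\times10^8$. Eqs.~\eqref{eq:param} and \eqref{eq:eos} give $c_s^2\le y\le1.2\,g^2n/m^3$. Thus $c_s^2\le2\times10^{-5}$ at $z=5.5\times10^6$, and it then falls as $a^{-3}$.

\item \emph{Isocurvature.} The only light fluctuations are the three angles, and Eq.~\eqref{eq:relic} contains none of them. They can affect the abundance only through the contribution of $-b\theta$ to $H_I$. A patch that inflates for $\zeta$ extra e-folds ends with $\Delta\theta=\mu\zeta/H_I$. Since $b=3H_In_{\rm tot}$, it has $\Delta\ln H_I=-\frac32r\zeta$. From $f^2\mu+n\propto1/H_I$ and $d\ln\mu=c_s^2\,d\ln n$ we get $|d\ln n_I/d\ln H_I|\le c_s^{-2}\le3$. Finally $n/s\propto n_I/H_I^2$, so
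\beq
|S|\equiv|\Delta\ln(n/s)|\le7.5\,r\,|\zeta|<6\times10^{-3}|\zeta| .
\eeq
The Planck limit for a fully correlated or anticorrelated mode is $|S/\zeta|\lesssim0.03$~\cite{Planck}. The vacuum fluctuation of $\theta$ is of order $H_I/h_I$. It corresponds to a shift of about $10^{-6}g$ e-folds, which is negligible next to $\zeta$.

\item \emph{Anisotropy.} The condensate selects a direction, but its stress is almost isotropic. On the inflationary solution, Eq.~\eqref{eq:w} gives
\beq
P_z-P_x=M^2(1+\delta\sin^2\psi)w^2-(\omega^2+H_I^2)w^2=-3H_I^2w^2 .
\eeq
The steady shear obeys $3H_I(H_z-H_x)=(P_z-P_x)/\Mpl^2$. Hence $|H_z-H_x|/H_I=w^2/\Mpl^2<rH_I^2/M_I^2<10^{-9}$. While $\xi$ is constant, the inflaton feels the condensate only through gravity. The direct coupling that causes the large statistical anisotropy in Ref.~\cite{Nakayama2} is absent.

\item \emph{Symmetry restoration.} A dark photon restores its gauge symmetry when $m^2A^2\gtrsim\lambda v^4$~\cite{East,Cyncynates}. In Eq.~\eqref{eq:h}, the term $-q^2$ required by Gauss's law opposes the term $g^2w^2$. As a result, Eq.~\eqref{eq:param} gives $h^2\ge v^2/(1+1/4\beta)\ge8v^2/9$ at every density, and there is no such limit on the amplitude.

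\item \emph{Scale of inflation.} The definition of $r$ gives $r\ge6M_I^4/(g^2H_I^2\Mpl^2)$. For our parameters this implies $H_I\lesssim10^{-8}g\Mpl$. An observation of tensor modes from high-scale inflation would exclude the scenario.

\item \emph{The electron portal.} For $\ell_a=\delta_{a3}$, the portal of Ref.~\cite{EK} conserves our charge. The DM then consists of the stable charged vector, which freeze-in does not produce in that model. The decay and absorption limits of Ref.~\cite{EK} assume $W^3$ DM and do not apply to it. Stellar cooling, freeze-in of $W^3$ and corrections to $V$ depend on the portal, and must be checked in addition to Eq.~\eqref{eq:region}. For a tilted axis the portal violates the charge, and we have not analyzed that case.
\end{enumerate}

\section{Summary}
\label{sec:Sum}

In this paper, we produced light non-abelian vector DM as a condensate of custodial charge. The centrifugal force of the rotation replaces the Ricci coupling of Ref.~\cite{EK}, which removes the ghost. The amplitude is fixed by an attractor, which suppresses isocurvature. Unlike the isotropic field of Refs.~\cite{Fujita,Khan}, the condensate is a ground state and has no self-resonance, and its abundance follows from an exact conservation law. It can be all of the DM in the region~\eqref{eq:region}.

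The energy bound is exact and nonlinear for classical fields in flat spacetime. In the expanding universe, our treatment of inhomogeneous modes is linear and adiabatic, with the dark sector as a spectator. We assumed a low scale of inflation, an initial state in the basin of the attractor, and a coupling that turns off when inflation ends. An explicit inflaton sector with these properties, and a portal suited to direct detection, remain to be built.

\appendix

\section{Energy Bound at Fixed Charge}
\label{app:bound}

In flat space and for $b=0$, the energy density is
\begin{align}
\rho={}&\frac12\sum_a\Big[(\bE^a)^2+(\bB^a)^2+M^2(\bW^a)^2+M^2(W_0^a)^2\Big]+\frac12\big[\dot h^2+(\nabla h)^2\big]+V+\frac{f^2}{2}\big[\dot\theta^2+(\nabla\theta)^2\big]+\frac12X,\nonumber\\
X={}&\delta\,M^2\Big\{\big[{\rm Im}(e^{-i\theta}\bW^+)\big]^2+\big[{\rm Im}(e^{-i\theta}W_0^+)\big]^2\Big\}.
\end{align}
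The key step is to split the chemical potential with the position-dependent weight $\bar M=\min(M,\mu)$, and to use a different form of Eq.~\eqref{eq:gauss} in each part:
\beq
\mu n=(\mu-\bar M)\frac{M^2q}{g^2}+\bar M\,{\rm Im}\big(\bW^{+*}\!\cdot\bE^+\big)-\frac1g\bE^3\cdot\nabla\bar M+\frac1g\nabla\cdot(\bar M\bE^3).
\eeq
We complete the squares in $q$, $\bE^+$, $\bE^3$ and $\dot\theta$, and use $\nabla h=2\nabla M/g$. This gives the identity
\beq
\rho-\mu n_{\rm tot}+\frac12f^2\mu^2+\frac1g\nabla\cdot(\bar M\bE^3)=U(M)+\frac12\Sigma,
\label{eq:id}
\eeq
where
\begin{align}
U(M)={}&\frac{\beta}{4g^2}(M^2-m^2)^2-\frac{1}{2g^2}M^2(\mu-\bar M)^2,\\
\Sigma={}&|\bE^+-i\bar M\bW^+|^2+(M^2-\bar M^2)|\bW^+|^2+\Big(\bE^3+\frac{\nabla\bar M}{g}\Big)^2+\sum_a(\bB^a)^2\nonumber\\
&+M^2(\bW^3)^2+M^2|W_0^+|^2+\frac{M^2}{g^2}(q-\mu+\bar M)^2+\dot h^2+\frac{4(\nabla M)^2-(\nabla\bar M)^2}{g^2}\nonumber\\
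&+f^2(\dot\theta-\mu)^2+f^2(\nabla\theta)^2+X .
\label{eq:squares}
\end{align}
Every term of $\Sigma$ is non-negative, because $\bar M\le M$ and $|\nabla\bar M|\le|\nabla M|$.

Zeros of $\phi$ cause no difficulty. In any gauge, $\bar M\bE^3=-\bar M\,\bE^a\,\phi^\dagger\tau^a\phi/\phi^\dagger\phi$. This vector is gauge invariant and Lipschitz continuous, and it vanishes where $\phi=0$. Its divergence therefore integrates to zero. If the zero set has positive volume, then $n$ and the divergence vanish almost everywhere on it, and the left side of Eq.~\eqref{eq:id} is at least $V(0)=U(0)$ there.

It remains to minimize $U$. For $M\ge\mu>m$ it is increasing. For $0<M<\mu$,
\beq
g^2U'(M)=M\,G(M),\qquad G(M)=\beta(M^2-m^2)-(\mu-M)(\mu-2M).
\eeq
The polynomial $G$ is at most quadratic, with $G(0)<0<G(\mu)$. It has exactly one root $M_0$ in this interval, and the root is simple. So $M_0$ is the unique global minimum of $U$, and $U''(M_0)>0$. With $P=-U(M_0)$, integrating Eq.~\eqref{eq:id} gives
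\beq
K=\int d^3x\,\Big[U(M)-U(M_0)+\frac12\Sigma\Big]\ge0 ,
\eeq
which is Eq.~\eqref{eq:bound}.

Suppose now that $K=0$. Then $M=M_0$, $q=\mu-M_0$ and $\bE^+=iM_0\bW^+$ everywhere, while $\bW^3$, $\bE^3$, $W_0^+$ and $\bB^a$ vanish. The condition $\bB^+=0$ becomes $\nabla\times\bW^+=0$, and the first two components of Gauss's law become $\nabla\cdot\bW^+=0$. A periodic field with these properties is constant. Next, $\bB^3=g\,\bW^1\times\bW^2=0$ forces linear polarization. Eq.~\eqref{eq:gauss} gives $g^2w^2=M_0(\mu-M_0)$. For $\delta>0$, the condition $X=0$ locks the phase to $\theta$. This is the state~\eqref{eq:state}.

Setting $\mu=(1+y)M$ in $G=0$ gives $\beta(M^2-m^2)=y(y-1)M^2$. Eq.~\eqref{eq:param} and the pressure in Eq.~\eqref{eq:eos} follow. With $D=\beta+y-y^2$,
\beq
\frac{d\ln M}{dy}=\frac{2y-1}{2D},\qquad\frac{d\ln\mu}{dy}=\frac{2\beta-1+3y}{2D(1+y)},\qquad\frac{d\ln n}{dy}=\frac{2\beta-y+4y^2}{2Dy}.
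\label{eq:derivs}
\eeq
The last two derivatives are positive, and their ratio is $c_s^2$.

\section{Equations of Motion for the Rotating Condensate}
\label{app:EOM}

The action is invariant under translations and under rotations about $\hat{\mathbf z}$. It is also invariant under the reflection $z\to-z$ combined with $W^+\to-W^+$. The fields left invariant by these operations are $W_z^+(t)$, $W_0^3(t)$, $h(t)$ and $\theta(t)$. Restricting to them is therefore a consistent truncation of the full equations.

The magnetic field vanishes, and the physical electric field is $\bE^+=(\dot w+Hw+i\omega w)e^{i\alpha}\hat{\mathbf z}$. The reduced Lagrangian is
\beq
\frac{L}{a^3}=\frac12(\dot w+Hw)^2+\frac12(\dot\alpha-q)^2w^2+\frac{h^2q^2}{8}-\frac12M^2w^2(1+\delta\sin^2\psi)+\frac12\dot h^2-V+\frac12f^2\dot\theta^2+\xi b\theta .
\eeq
Varying $q$ gives $\omega w^2=M^2q/g^2$. Varying $w$, $h$ and $\alpha$ gives Eqs.~\eqref{eq:w}--\eqref{eq:n}, where we use $\delta\,M^2\propto h^4$. The sum of the $\alpha$ and $\theta$ equations is Eq.~\eqref{eq:ntot}.

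For constant $H$, $w$, $h$ and $\psi$, with $\dot\alpha=\mu$, the EOM become algebraic:
\begin{align}
&\delta\,M^2\sin\psi\cos\psi=3H\omega,\qquad \omega^2=M^2(1+\delta\sin^2\psi)+2H^2,\qquad g^2w^2\omega=M^2(\mu-\omega),\nonumber\\
&\beta(M^2-m^2)=(\mu-\omega)^2-g^2w^2(1+2\delta\sin^2\psi),\qquad b=3H(f^2\mu+\omega w^2).
\end{align}
The last equation gives the slope needed for a chosen $\mu$. At $H=0$ the first four are solved by the ground state, with $\psi=0$ and $\omega=M_0$. Near this point the first three determine $\psi$, $\omega$ and $w$ as smooth functions of $M$ and $H$. At $H=0$ the fourth then reduces to $G(M)=0$, whose root is simple. The implicit function theorem gives a unique nearby solution for small $H$. The first four equations are invariant under $(H,\psi)\to(-H,-\psi)$, so $M$, $\omega$ and $w$ change only at order $H^2$. This proves Eq.~\eqref{eq:attr}.

\section{Perturbations in the Different Eras}
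\label{app:evol}

\subsection{Inflation era}

We set $M_I=1$ and rescale $W$, $h$ and $f$ by $1/g$, which removes $g$ from the classical equations. Below, $c$ and $C$ are positive constants. They may depend on $y_I$, $\beta$, $\delta$ and $f/h_I$, but not on $H$ or on the momentum.

Gauss's law eliminates $W_0^a$. There remain eleven fields, $\bW^a/a$, $h$ and $\theta$, with momenta $\bE^a$, $\dot h$ and $f^2\dot\theta$. Let $z$ be their deviation from the stationary solution in the frame rotating at frequency $\mu$. We write its components with a prefix $\Delta$.

The variables $a^{3/2}z$ are canonical. Their quadratic Hamiltonian $K_H$ is the second variation of $K$ about the stationary solution, plus
\beq
H\Big[\frac32\sum\Delta({\rm field})\,\Delta({\rm momentum})-\Delta\bW^a\cdot\Delta\bE^a\Big].
\eeq
It depends on time only through the physical momentum $\bp=\mathbf k/a$. For a real plane wave, with $|\cdot|$ denoting the root mean square, we define
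\beq
\|z\|^2=|\Delta\bW|^2+|\Delta\bE|^2+|\bp\times\Delta\bW|^2+|\bp\cdot\Delta\bE|^2+|\Delta\dot h|^2+|\Delta\dot\theta|^2+(1+p^2)\big(|\Delta h|^2+|\Delta\theta|^2\big).
\eeq
The background differs from the flat one by $O(H)$, so $|K_H-K_0|\le CH\|z\|^2$ for all $p$.

\emph{Positivity at $H=0$.} The form $K_0$ is $\frac12U''(M_0)|\Delta M|^2$ plus half the sum of the linearized squares in Eq.~\eqref{eq:squares}. Hence each of
\beq
(1+p)\Delta h,\quad\Delta\dot h,\quad\Delta\dot\theta,\quad p\,\Delta\theta,\quad\Delta\bW^3,\quad\Delta\bE^3,\quad\Delta\bB^a,\quad\Delta W_0^a,\quad\Delta\bE^+-i\Delta\bW^+
\eeq
is bounded by $C\sqrt{K_0}$. The non-abelian terms in $\Delta\bB^+$, and in the $+$ component of Gauss's law, contain only $\Delta\bW^3$ and $\Delta\bE^3$. So $\bp\times\Delta\bW^+$ and $\bp\cdot\Delta\bE^+$ obey the same bound. It follows that $p|\Delta\bW^+|\le C(1+p)\sqrt{K_0}$. The remaining entries of the norm are controlled by $\Delta\bB^3$ and $\Delta W_0^3$, and therefore
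\beq
K_0\ge c\,\min(1,p^2)\,\|z\|^2 .
\label{eq:coerc}
\eeq

At $p=0$ the squares vanish exactly on the three-dimensional space $\mathcal N$ of symmetry directions. It is spanned by real $\Delta W^+_{x,y}$ and by $\Delta W_z^+=iw\,\Delta\theta$, with $\Delta\bE^+=i\Delta\bW^+$. Direct substitution shows that the symplectic form vanishes on $\mathcal N$.

Write $z=\pi+z_\perp$ with $\pi\in\mathcal N$. For $p\le1$, the arguments of the squares differ from their $p=0$ values by at most $Cp\|z\|$. Thus $\|z_\perp\|\le C(\sqrt{K_0}+p\|z\|)$, and Eq.~\eqref{eq:coerc} improves to
\beq
K_0\ge c\,\big(\|z_\perp\|^2+p^2\|\pi\|^2\big),\qquad p\le1 .
\label{eq:coerc2}
\eeq

\emph{Homogeneous modes.} The linear system for $z$ has 22 eigenvalues, and six are known for any $H$. The three symmetry directions give the eigenvalue $0$. The deviation of $n_{\rm tot}$ and the two transverse components of the spin density decay exactly as $a^{-3}$, and give the eigenvalue $-3H$.

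At $H=0$, the symplectic complement of $\mathcal N$, taken modulo $\mathcal N$, has dimension 16, and $K_0$ is positive definite on it. The other 16 eigenvalues are therefore nonzero, and $K_0$ is positive definite on their invariant subspace. This subspace depends continuously on $H$, so $K_H$ is positive definite on it for small $H$. Since $K_H$ is conserved at $p=0$, the variable $a^{3/2}z$ stays bounded there. This proves the first statement of Subsection~\ref{sec:mis}. All directions transverse to the symmetry orbit decay exponentially in time, so the orbit also attracts nearby homogeneous solutions of the nonlinear equations.

\emph{Modes with $p\gg H$.} At $p=0$, an exact symmetry direction $\pi_H$ is a constant solution for $z$. Conservation of $K_H(a^{3/2}\pi_H)=a^3K_H(\pi_H)$ then requires $K_H(\pi_H)=0$. Both $\pi_H-\pi$ and the gradient of $K_H$ at $\pi_H$ are $O(H)$, so $K_H(\pi)=O(H^2)\|\pi\|^2$ at $p=0$. The coefficients of $K_H$ are smooth in $H$ and polynomial in $\bp$. For $H\le p\le1$ this gives
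\beq
|K_H-K_0|\le CH\big(\|z_\perp\|^2+\|z_\perp\|\,\|\pi\|+p\|\pi\|^2\big).
\eeq
Using Eq.~\eqref{eq:coerc2} for $p\le1$ and Eq.~\eqref{eq:coerc} for $p\ge1$, we obtain
\beq
|K_H-K_0|\le\frac{CH}{\min(1,p)}\,K_0 .
\eeq
So $K_H$ is positive definite whenever $H\ll\min(1,p)$, and all its frequencies are real.

Because the symplectic form vanishes on $\mathcal N$, the same inequalities bound its value on a pair $z,z'$ by $C\sqrt{K_H(z)K_H(z')}/\min(1,p)$. Applied to the two quadratures of a normal mode, this shows that every frequency is at least $c\min(1,p)$. The inequalities also give $|\partial_tK_H|=H|p\,\partial_pK_H|\le CHK_H$. The Hamiltonian thus changes slowly compared with all its frequencies. This proves the second statement of Subsection~\ref{sec:mis}. Only the three angular modes leave the adiabatic regime, at $p\sim H$, and they then freeze.

\subsection{Post-inflation era}

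We restore units and set $\xi=0$, so that $n\propto a^{-3}$. Eliminating $\omega$ and $q$ from Eqs.~\eqref{eq:w} and \eqref{eq:h} gives
\beq
\ddot w+3H\dot w+(\dot H+2H^2)w=-\partial_wF,\qquad\ddot h+3H\dot h=-\partial_hF,\qquad F=\frac{n^2}{2w^2}+\frac12M^2w^2+\frac{2n^2}{h^2}+V .
\eeq
The minimum of $F$ is the ground state~\eqref{eq:param}. Its Hessian in $(w,h)$ is
\beq
M^2\begin{pmatrix}4&\sqrt y\\ \sqrt y&\beta/2+y^2\end{pmatrix}.
\eeq
For $\beta\ge2$ both eigenvalues exceed $M^2/2$ at every density, since $\frac72(\frac12+y^2)>y$.

Eq.~\eqref{eq:derivs} and $D>0$ imply $d\ln M/d\ln n<1/3$, so $aM$ increases with time. The expansion decelerates, so $aH$ decreases. The ratio $H/M$ therefore never exceeds its small initial value, and the minimum moves adiabatically through the whole transition from radiation to matter.

When $\xi$ drops, the fields are at rest and lie within a relative distance $O(H_I^2/M_I^2)$ of the minimum. The minimum itself starts to move at a rate $O(H_I)$. This excites oscillations of relative amplitude $O(H_I/M_I)$, which contain $O(H_I^2/M_I^2)$ quanta per unit charge. Their comoving number is an adiabatic invariant. At late times we thus have $\rho_W=mn\,[1+O(H_I^2/M_I^2)]$.

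Finally, the derivation of Eq.~\eqref{eq:coerc} does not use $\delta>0$. Inhomogeneous modes therefore have positive energy at each density that the condensate passes through, and no instability band is crossed. As $y\to0$ they become the modes of a free non-relativistic vector field, which cluster gravitationally in the usual way.

\end{document}
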